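# Divergence of the Peierls-Nabarro barrier and pinning of high-power discrete solitons in two-dimensional saturable nonlinear Schrödinger lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy needed to translate a discrete soliton of power $P$ in a rectangular lattice with saturable on-site nonlinearity. Numerically computed Peierls-Nabarro surfaces have suggested that nearly flat landscapes keep recurring as $P$ grows. We prove that this recurrence comes to an end. For every nonlinearity constant, anisotropy and lattice direction, the barrier, minimized over all continuous paths, lies between two positive multiples of $(\ln P)^2$ at high power. Below the lower bound, the positions of the four edges of a soliton are constants of motion. The barrier comes from a step that must cross an edge before that edge can advance.

## I. Introduction

The mobility of discrete solitons in waveguide arrays and other nonlinear lattices [1] is usually discussed in terms of the Peierls-Nabarro (PN) barrier [2]. This is the excess energy needed to move a localized mode by one site at fixed power. In the one-dimensional discrete nonlinear Schrödinger equation with saturable nonlinearity (s-DNLS), the energies of the fundamental modes cross repeatedly, and mobility is good near the crossings [3,4]. These "transparent points" were analyzed asymptotically in [5], and mobility windows at high power were found numerically in [6].

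Similar stability exchanges occur in two dimensions [7]. Naether, Vicencio and Johansson [8] computed full PN surfaces by a constrained Newton-Raphson method and related their flat parts to directions of good mobility. For the isotropic lattice they identified five types of surface, which reappeared as the power was raised to about $120$. The review [9] describes these regimes, and their mobility properties, as recurring repeatedly.

Rigorous information is scarcer. Jenkinson and Weinstein [10] proved exponentially small upper bounds on the energy differences between symmetric modes of the cubic equation near the continuum limit. Such differences need not control the true barrier, since a path may have to cross asymmetric states [7,8]. Feldman and Smart [11] showed that a related lattice free boundary problem develops facets. We know of no earlier estimate of the two-dimensional s-DNLS barrier at high power.

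The purpose of this paper is to determine the order of that barrier. A high-power soliton is a wide droplet with an edge that is sharp on the lattice scale. We show that this edge cannot advance uniformly at low cost. It must form a step, as a growing crystal facet does [12], and the energy of the step diverges with the power.

Section II presents the model, the results and a constraint that every translating path must meet. In Sec. III we bound the energy of the constrained states from below. In Sec. IV we deduce pinning and construct a path that gives the matching upper bound. Section V concludes.

## II. Model

As in [8], we consider on $\mathbb Z^2$, with $\gamma,\alpha>0$,

$$i\partial_zU_{n,m}+U_{n+1,m}+U_{n-1,m}+\alpha(U_{n,m+1}+U_{n,m-1})-\frac{\gamma U_{n,m}}{1+|U_{n,m}|^2}=0. \tag{1}$$

The power $P=\|U\|^2=\sum|U_{n,m}|^2$ and the Hamiltonian $H$ are conserved. We work with

$$E(U)=H+2(1+\alpha)P=\sum\left[|\partial_1U|^2+\alpha|\partial_2U|^2+W(|U|)\right],\qquad W(s)=\gamma\ln(1+s^2). \tag{2}$$

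Here $\partial_1,\partial_2$ are forward differences in $n,m$. We write $\Delta_1,\Delta_2$ for the second differences, $\Delta=\Delta_1+\alpha\Delta_2$, and $g(s)=W'(s)/2=\gamma s/(1+s^2)$. A *row* has fixed $m$ and a *column* has fixed $n$.

Define $R$ and $\ell$ by $P=R^4\ln R$ and $\ell=\ln R$. Throughout, $P$ is large. The symbol $\lesssim$ hides constants depending only on $\gamma,\alpha$, while $\lessapprox$ also hides fixed powers of $\ell$.

### A. Energy barrier

Let $E_0$ be the minimum of $E$ at power $P$. For a nonzero lattice vector $e$, consider all $\ell^2$-continuous paths of power $P$ whose final profile is, up to a phase, the initial one translated by $e$. The barrier $B_e(P)$ is the infimum of $\max E-E_0$ over these paths.

**Theorem 1.** For all $\gamma,\alpha>0$ there are $c,C,P_0>0$ such that, for all $P\ge P_0$ and $e\ne0$,

$$c(\ln P)^2\le B_e(P)\le C(\ln P)^2. \tag{3}$$

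Put $N=2\lfloor R^{1/100}\rfloor$. Section III A fixes a threshold $u_*\in(0,1)$ depending only on $\gamma/\alpha$. Call a row *bright* if at least $N$ of its sites have $|U|\ge u_*$. Bright columns are defined in the same way, with the threshold belonging to $\gamma$.

**Theorem 2.** Let $U(z)$ solve (1) with $P\ge P_0$ and $E<E_0+c(\ln P)^2$. Then the first and last bright rows and columns do not depend on $z$. The rectangle that they bound contains all but a fraction $O(P^{-2/5})$ of the power, for all $z$.

### B. Stationary solutions

We have $E(tw)\le\max(1,t^2)E(w)$. This, a conical trial profile of radius $R$, and the form of $W$ give

$$E(w)\ge E_0\min\Big(1,\frac{\|w\|^2}{P}\Big),\qquad E_0\lesssim R^2\ell,\qquad \sum\min(|w|,T)^2\lesssim T^2E(w)\quad(T\ge1). \tag{4}$$

Call $u\ge0$ *ordered* if $u_{0,m}\ge u_{1,m}\ge u_{-1,m}\ge u_{2,m}\ge\cdots$ in every row. Replacing $w$ by $|w|$ and ordering its rows preserves $P$ and does not increase $E$, by the classical rearrangement inequalities [13].

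A ground state ordered in both directions exists. Indeed, a minimizing sequence so ordered is uniformly small at infinity. A pointwise limit, of power $P'$, therefore satisfies $E_0\ge E_0P'/P+\gamma(P-P')$. Since $E_0<\gamma P$, we get $P'=P$.

All profiles $u\ge0$ analyzed below have power $P$ and energy $\lesssim R^2\ell$, and satisfy

$$\Delta u=g(u)-\mu u+f,\qquad f=0\ \text{ wherever } u>1. \tag{5}$$

For a ground state, $f=0$. Multiplying (5) by $(u-1)_+$, summing and using (4) gives $0\le\mu\lesssim R^{-2}$.

The first lemma is a lattice version of the maximum-principle gradient bounds of [14].

**Lemma 1.** Neighboring values of $u$ differ by at most $S=C(\ell+\|f\|_\infty^2)^{1/2}$, and $\max u\lesssim RS$.

*Proof.* Put $M=\max u$ and $\Lambda=\ln(1+M)\lesssim\ell$. The function
$$\sigma(s)=2+\frac{\ln(1+s)}{\Lambda}-\frac{s^2}{M^2}$$
is concave, with values in $[1,3]$ on $[0,M]$. Let $A$ be the maximum of $[u(x+e)-u(x)]/\sigma(u(x))$ over sites $x$ and unit vectors $e$. At a maximizing pair write $a=u(x)$ and $b=u(x+e)$.

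If $a\le1$, Eq. (5) at $x$ gives $A\lesssim1+\|f\|_\infty$. If $a>1$, then $f$ vanishes at both sites. The inequality $u(\cdot+e)\le u+A\sigma(u)$ is an equality at $x$, so concavity gives
$$\Delta u(x+e)\le[1+A\sigma'(a)]\Delta u(x)-\min(1,\alpha)A\,[\sigma(a)+\sigma'(a)(b-a)-\sigma(b)].$$
The last bracket is $\gtrsim A^2[(\Lambda ab)^{-1}+M^{-2}]$. Inserting (5),
$$A^3\Big(\frac1{\Lambda ab}+\frac1{M^2}\Big)\lesssim\frac A{ab}+\frac A{\Lambda a^2}+\mu A .$$
Since $b/a\le1+3A$, the middle term can be absorbed when $A$ is large.

In both cases $A^2\lesssim\ell+\|f\|_\infty^2+M^2/R^2$. The slope bound also implies $P\gtrsim M^4/A^2$. These two inequalities give the lemma. ∎

We shall compare a profile with its own translates, as in [15,16]. The next lemma gives the cost of exchanging parts of two profiles.

**Lemma 2.** Let $u,\bar u\ge0$, $v=\bar u-u$ and $\vartheta:\mathbb Z^2\to[0,\pi/2]$. Set $w=u+v\sin^2\vartheta$ and $\bar w=\bar u-v\sin^2\vartheta$. Then

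$$E(w)+E(\bar w)-E(u)-E(\bar u)\lesssim\sum_{\text{bonds }xy}(v_xv_y)_+(\vartheta_x-\vartheta_y)^2+\sum_{0<\vartheta<\pi/2}\frac{v^2}{(1+\min(u,\bar u))^2}. \tag{6}$$

The total power decreases by $2\sum v^2\sin^2\vartheta\cos^2\vartheta$.

*Proof.* Put $a=v\sin^2\vartheta$ and $b=v\cos^2\vartheta$. Up to its coupling constant, a bond contributes $-2(a_x-a_y)(b_x-b_y)$. This is nonpositive if $v_xv_y\le0$. Otherwise the inequality $a_xb_x+a_yb_y\ge2\sqrt{a_xb_xa_yb_y}$ bounds it by $2v_xv_y\sin^2(\vartheta_x-\vartheta_y)$.

A site contributes $-\int_0^a\!\int_0^bW''(u+s+s')\,ds\,ds'$, and $|W''(s)|\lesssim(1+s)^{-2}$. The statement on the power is an identity. ∎

### C. Constraint method

In place of the center of mass used in [8], we constrain an edge. Let $\kappa_m(w)$ be the $N$th largest value of $|w|$ in row $m$. It is Lipschitz in $w$, uniformly in $m$, and tends to zero as $|m|\to\infty$. The constraint is

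$$\kappa_0(w)=u_*,\qquad \kappa_m(w)\le u_*\quad(m<0). \tag{7}$$

It describes the moment when a row is about to become the first bright one.

**Proposition.** Every $w$ of power $P$ satisfying (7) has $E(w)-E_0\gtrsim\ell^2$.

The proof takes the rest of this section and Sec. III. We may assume that $X=E(w)-E_0+1\le\ell^2$, and we must show that $X\gtrsim\ell^2$.

Truncate $w$ to a large centered square, and restore its power by raising its largest amplitude. This preserves (7) and costs less than one unit of energy. Now minimize $E$ over profiles supported in that square, subject to the power and to (7), and order the rows. The resulting minimizer $u$ satisfies
$$E(u)\le E_0+X,\qquad u_{N/2,0}=u_*,\qquad u_{N/2,m}\le u_*\quad(m<0).$$
Small variations at sites with $u>u_*$ preserve (7). Hence (5) holds.

Put $F(w)=E(w)-\mu\|w\|^2$, so that $F'(u)=-2f$. For any $w$, with $\delta P=\|w\|^2-P$, Eq. (4) gives

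$$F(w)\ge F(u)-X-C|\delta P|/R^2. \tag{8}$$

For $w=u+tf$ with a small fixed $t>0$, we have $F(w)\le F(u)-t\|f\|^2$ and $|\delta P|\lessapprox R\|f\|+\|f\|^2$. Thus $\|f\|\lesssim\ell$, and we may take $S=C\ell$ in Lemma 1.

Finally, multiply (5) by $u/(1+u)$ and sum. The Laplacian term has a favorable sign. By (4) and the Cauchy-Schwarz inequality,

$$\sum\frac{u^2}{(1+u)^3}\le\frac1\gamma\big(\mu\|u\|+\|f\|\big)\|\min(u,1)\|\lessapprox R. \tag{9}$$

## III. Description of the barrier

### A. An unstable edge profile

A straight edge is described by

$$\alpha(a_{m+1}+a_{m-1}-2a_m)=g(a_m),\qquad a_m\to0\quad(m\to-\infty). \tag{10}$$

**Lemma 3.** For all $\gamma,\alpha>0$, Eq. (10) has a positive increasing solution $a^*$, with $u_*:=a_0^*<1$, such that some finitely supported $\zeta$ satisfies

$$\sum_m\left[\alpha(\zeta_{m+1}-\zeta_m)^2+g'(a_m^*)\zeta_m^2\right]<0. \tag{11}$$

The proof complexifies the unstable manifold, an idea due to Ushiki [17].

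*Proof.* Let $\beta>1$ solve $\beta+\beta^{-1}-2=\gamma/\alpha$. The analytic unstable manifold has the Poincaré parametrization $a_m=\Phi(\beta^mt)$, with $\Phi(0)=0$ and $\Phi'(0)=1$. Equation (10) continues $\Phi$ meromorphically to $\mathbb C$. For $t>0$ the sequence $a_m$ is positive, increasing and convex.

It suffices to show that $\Phi'$ is negative somewhere on $(0,\infty)$. In that case we can choose $t$ so that the solution $\beta^mt\,\Phi'(\beta^mt)$ of the linearized equation has no zero entry and changes sign. Cut it off just before its first negative entry. The form (11) then equals $\alpha$ times the product of the two entries adjacent to the cut, which is negative. Truncating the decaying tail and shifting the index gives the lemma.

Suppose instead that $\Phi$ is increasing on $(0,\infty)$.

*An invariant.* Write $y_m=a_{m+1}-a_m$. Consider complex data $(a_0,y_0)=(a,y)$ with $\operatorname{Re}a$ large, $\operatorname{Re}y>1$ and $|y|<(\operatorname{Re}a)^{1/4}$. In the right half-plane, $\operatorname{Re}g>0$ and $|g(s)|\le\gamma/\operatorname{Re}s$. Hence
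$$\operatorname{Re}a_m\ge\operatorname{Re}a+m,\qquad |y_m|\le|y|+C\ln(1+m/\operatorname{Re}a).$$
Set $I_m=y_m^2-[W(a_m)+W(a_{m+1})]/2\alpha$. Taylor's formula gives
$$|I_m-I_{m-1}|\lesssim\frac{|y_m|^2+|y_{m-1}|^2}{(\operatorname{Re}a_{m-1})^2}.$$
So $Q(a,y)=\lim I_m$ is holomorphic, and $Q=y^2-W(a)/\alpha+O(1)$.

Every orbit with $t>0$ enters this domain, because $a_m\gtrsim m$, $y_m\lesssim\ln m$, and $y_m\to\infty$ (otherwise $\sum g(a_m)$ would diverge). Along such an orbit,
$$y_m^2=W(a_m)/\alpha+Q(t)+o(1)\asymp\ln m.$$
For $t<t'<\beta t$, monotonicity gives $0\le a_m(t')-a_m(t)\le y_m(t)$. Therefore $y_m(t')^2-y_m(t)^2\to Q(t')-Q(t)$. A nonzero limit would make $|a_m(t')-a_m(t)|\gtrsim m/\sqrt{\ln m}$, which is impossible. Thus $Q(t)$ is a constant $Q_0$.

Let $A$ be large and real, and let $\mathbb D=\{|a-A|<A/2\}$. By Rouché's theorem, for $a\in\mathbb D$ the equation $Q(a,y)=Q_0$ has a unique root $y=Y(a)$ within distance $1$ of $\sqrt{W(A)/\alpha}$. The holomorphic graph $(a,a+Y(a))$ over $\mathbb D$ thus continues the curve $(\Phi(t),\Phi(\beta t))$.

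*Continuation.* Let $\mathcal R$ be the Riemann surface of the complete analytic continuation of this curve, including poles and branch points. The parameter $t$ defines a holomorphic map $\mathbb C\to\mathcal R$.

This map is injective. Otherwise, being open, it would identify two parameters $t\ne t'$ whose orbits contain no poles. The recurrence would then give $\Phi(\beta^{-j}t)=\Phi(\beta^{-j}t')$ for all $j\ge0$, contradicting $\Phi'(0)=1$.

By uniformization, a Riemann surface containing a copy of $\mathbb C$ is either that copy or the sphere. In the second case $\Phi$ would be rational. But $\Phi(t)\to\infty$ more slowly than any power of $t>0$, so this case is excluded.

The graph over $\mathbb D$ therefore defines a holomorphic function $t(a)$ with $\Phi(t(a))=a$. This function is univalent, omits zero, and satisfies $t(A+Y(A))=\beta t(A)$. Koebe's one-quarter theorem gives $|t'/t|\le16/A$ for $|a-A|<A/4$. Hence $\ln\beta\le16Y(A)/A$, which is false for large $A$. ∎

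### B. Shape near the pole

We return to the constrained minimizer $u$, and show that its level lines are almost horizontal near $n=0$. Put
$$r=R^{0.95},\qquad q_{n,m}=u_{n,m}-u_{n+1,m}\ge0\quad(n\ge0).$$
Let $Z$ be the set of sites with $0\le n\le6r$ and $u\le3r$, excluding those with both $n<r/2$ and $u<r/2$.

**Lemma 4.** $\displaystyle\sum_Z q^2/(1+u)\lessapprox R^{0.9}$.

*Proof.* Let $E_c(\psi)=\int[\psi_x^2+\alpha\psi_y^2+W(\psi)]$ be the continuum energy. Sample $\psi$ on $\mathbb Z^2+s$ and average over $s\in[0,1]^2$. By Jensen's inequality, the mean lattice energy is at most $E_c(\psi)$. By Poincaré's inequality, the sampled power differs from $\int\psi^2$ by $\lesssim\int|\nabla\psi^2|$ on average. Hence (4) gives

$$E_0-E_c(\psi)\lessapprox R\qquad\text{whenever}\quad\Big|\int\psi^2-P\Big|\lessapprox R^3. \tag{12}$$

Now interpolate $u$ bilinearly. The gradient energy does not increase. The power changes by $\lesssim\sum|\nabla u^2|\lessapprox R^3$. By Lemma 1 and (9), the potential energy changes by
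$$\lesssim\sum|\nabla W(u)|\lessapprox\|\nabla u\|\Big(\sum\frac{u^2}{(1+u)^4}\Big)^{1/2}\lessapprox R^{3/2}.$$
Extend each half $\pm x\ge0$ of the interpolant evenly in $x$. Since $u$ is ordered, both extensions have power $P$ up to an error $\lessapprox R^3$. Applying (12) to the left one shows that the right one, $\psi$, satisfies $E_c(\psi)-E_0\lessapprox R^{3/2}$.

Rescale $y$ to remove $\alpha$; this only changes constants. Let the set $\{\psi>t\}$ have area $\mathcal A(t)=\pi\varrho^2$ and perimeter $\Pi(t)=2\pi\varrho+\eta(t)$. The coarea proof of the Pólya-Szegő inequality [18] shows that radial rearrangement lowers the gradient energy by at least $\int(\Pi^2-4\pi\mathcal A)/|\mathcal A'|\,dt$. Applying (12) to the rearranged function, we obtain
$$\int\eta^2/|\mathcal A'|\,dt\lessapprox R^{3/2}.$$

Put $T=R^{0.85}$ and let $T\le\tau\le4r$. By (9), $\int_\tau^{2\tau}|\mathcal A'|\lessapprox\tau R$. The Cauchy-Schwarz inequality then gives

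$$\frac1\tau\int_\tau^{2\tau}\eta\,dt\lessapprox R^{5/4}\tau^{-1/2}\le R^{0.825}. \tag{13}$$

At these levels $R\lessapprox\varrho\lessapprox R$, by (4) and the bound on $\max u$.

Let $h_t(x)$ be the length of the vertical slice of $\{\psi>t\}$. It is nonincreasing for $x\ge0$. We claim that

$$G(t):=h_t(0)-h_t(7r)\lesssim r^2/\varrho+(\varrho/r)\,\eta(t). \tag{14}$$

Steiner symmetrization does not increase perimeter. So $\Pi$ is at least four times the length of the monotone curve $y=h_t(x)/2$, $0\le x\le x_0$, where $x_0$ is the half-width of the set. Let $\varphi$ be the inclination of this curve, and define $\sin\varphi_0=x/x_0$. Integration by parts gives $4\int\cos(\varphi-\varphi_0)\,ds=\pi x_0+\mathcal A/x_0$. Therefore
$$\eta\ge4\int[1-\cos(\varphi-\varphi_0)]\,ds+\pi(x_0-\varrho)^2/x_0.$$
If $x_0<\varrho/2$, then $G\le\Pi\lesssim\eta$. Otherwise, for $x\le7r$,
$$\sin\varphi\le\frac{15r}{\varrho}+\frac{\varrho}{2r}[1-\cos(\varphi-\varphi_0)].$$
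Integrating over this part of the curve, whose length is at most $7r+G/2$, proves (14). By (13), the mean of $G$ over $[\tau,2\tau]$ is $\lessapprox R^{0.9}$.

Let $\omega(s)=s/(1+s)^2$. In the original coordinates, on the square $[n,n+\frac12]\times[m,m+\frac12]$, we have $|\psi_x|\ge q_{n,m}/2$ and $u_{n,m}/4\le\psi\le u_{n,m}+2S$. Also $q\le\min(u,S)$. Thus $q^2/(1+u)$ is $\lessapprox$ the integral of $|\psi_x|\omega(\psi)$ over that square. Summing,
$$\sum_Z\frac{q^2}{1+u}\lessapprox\int_T^{4r}\omega G\,dt+\int_0^T\omega(t)[h_t(r/2)-h_t(7r)]\,dt .$$
The first integral is $\lessapprox R^{0.9}$. For the second, choose $t'\in[T,2T]$ with $G(t')\lessapprox R^{0.9}$. Monotonicity of the slices gives
$$h_t(r/2)-h_t(7r)\le G(t')+(2/r)\,|\{t<\psi\le t'\}|.$$
By (9), the last term contributes $\lessapprox r^{-1}\int_{\psi\le2T}\min(\psi,1)^2\lessapprox TR/r=R^{0.9}$. ∎

### C. Energy available in a strip

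Put $D=\lfloor R^{1/2}\rfloor$ and
$$J(D')=\sum_{|n|<N}\ \sum_{m\le D'}(\partial_1u)^2 .$$

**Lemma 5.** $J(D)\le2X+1$.

*Proof.* We first refine (8). Suppose that $w$ differs from $u$ only where $u\le3r$, and that $|\delta P|\lessapprox Nr^2R$. Restore the power by adding $t\phi$, where $\phi=(u-4r)_+$ and $t=O(\delta P/P)$. The two modifications occur at nonadjacent sites, and $f=0$ on the support of $\phi$. Hence
$$F(w+t\phi)-F(w)=F(u+t\phi)-F(u)=O(t^2R^2\ell)=o(1).$$
It follows that

$$F(w)\ge F(u)-X-o(1). \tag{15}$$

*Exchange.* Let $L=2N$, $\bar u_{n,m}=u_{n-L,m}$ and $v=\bar u-u$. Then $v\le0$ for $n\le N$, and $v\ge0$ for $n>N$. Let $\chi(t)=\min(1,(1-t)_+)$ and $\rho=u+LS$. For $\nu\in[r,2r]$, apply Lemma 2 with $\vartheta=0$ where $v\le0$, and elsewhere
$$\vartheta=\frac\pi2\,\chi\Big(\frac{n-\nu}\rho\Big)\chi\Big(\frac ur-1\Big).$$
Costs arise only on, or next to, the two regions
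$$\{\nu\le n\le\nu+\rho,\ u\le2r\}\qquad\text{and}\qquad\{r\le u\le2r,\ n\le\nu+\rho\}.$$
There the displayed function varies by $\lesssim S/\rho$ per bond. Each site therefore costs $\lessapprox L^2v_+^2/\rho^2$, including the term in $\mu$.

A given site is involved for a fraction $\lesssim\rho/r$ of the values of $\nu$. At such a site, $v_+$ is at most a sum of $L$ values of $q$ to its left, all taken at sites of $Z$ where $u\le\rho$. By Lemma 4, the average total cost is
$$\lessapprox\frac{L^4}r\sum_Z\frac{q^2}{1+u}\lessapprox R^{-0.01}.$$
So for some $\nu$ we have $F(w)+F(\bar w)\le2F(u)+o(1)$.

By (9), both powers differ from $P$ by $\lessapprox Lr^2R$. Equation (15), translated, applies to $\bar w$. Hence $F(w)\le F(u)+X+o(1)$.

*Flattening.* For $-N<n\le3N+1$ and $m\le2D+1$, the constraint and Lemma 1 give $u\lessapprox D$. There $w=\max(u,\bar u)$. In these rows, the columns $-N<n\le3N$ of $w$ therefore consist of the block $u_{-N+1},\dots,u_N$ written twice.

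Fix $D'\le2D$. Among the columns of this block, choose one that minimizes
$$\sum_{m\le D'}\left[\alpha(u_{n,m}-u_{n,m-1})^2+W(u_{n,m})-\mu u_{n,m}^2\right].$$
In the rows $m\le D'$, replace the double block by a single block in which the chosen column appears $L+1$ times in succession. The first and last columns stay the same, and the sum of the column energies does not increase. The horizontal energy falls by at least $J(D')$.

The only other change is on the bonds between rows $D'$ and $D'+1$. It is $\lesssim L^2S\,o_{D'}$, where $o_{D'}\le LS$ is the oscillation of row $D'$ over the block. By (9), the power changes by $\lessapprox LD^3R$, so (15) applies to the new profile. We obtain

$$J(D')\le2X+o(1)+CL^2S\,o_{D'}. \tag{16}$$

Taking $D'=2D$ gives $J(2D)\lessapprox L^3$. Hence some row $D'\in(D,2D]$ has horizontal energy $\lessapprox L^3/D$ in the block, and so $o_{D'}\lessapprox L^2D^{-1/2}$. For this row, the last term of (16) tends to zero. ∎

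### D. Energy of a step

We now prove that $J(D)\gtrsim\ell^2$. With Lemma 5, this gives the Proposition.

Each column satisfies (10) with the error $\alpha\Delta_2u-g(u)=f-\mu u-\Delta_1u$. For $0\le n<N$, let $\varepsilon_n^2$ be the sum, over $m\le D$, of the squares of this error and of the two adjacent horizontal differences. The power in any one column is $\lessapprox R^3$, so the term $\mu u$ is negligible. By Lemma 5 and $\|f\|\lesssim\ell$,

$$\sum_{0\le n<N}\varepsilon_n^2\lesssim\ell^2. \tag{17}$$

*The step is sharp.* Fix $j_1>0$ beyond the support of $\zeta$ in Lemma 3, and a small $\delta>0$. For $m\le D/2$ put
$$p_{n,m}=\Big(\delta-\sup_{j\le j_1}|u_{n,m+j}-a_j^*|\Big)_+ .$$
Since $a^*$ is strictly increasing, at most one $p_{n,m}$ is nonzero in each column. Let $\phi_{n,\cdot}=\sum_mp_{n,m}\zeta_{\cdot-m}$ for $0\le n<N$, and $\phi=0$ elsewhere. We have $|p_{n+1,m}-p_{n,m}|\le\varepsilon_n$. So (11) and (17) give, for small fixed $\delta$,
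$$F(u+\phi)+F(u-\phi)-2F(u)\le-c\sum p_{n,m}^2+C\ell^2.$$
By (8), the left side is at least $-2X-o(1)$. Hence only $O(\ell^2)$ columns have some $p_{n,m}\ge\delta/2$.

Call a row $m\le D/2$ *critical* for column $n$ if $|u_{n,m}-u_*|\le\delta_1$ and $u_{n,m'}\le u_*$ for all $m'<m$. Suppose that this holds and that $\varepsilon_n\le\delta_1$. For small $\delta_1$, $g'$ is bounded below by a positive constant on $[0,u_*+\delta_1]$. The maximum principle then gives $|u_{n,m+j}-a_j^*|\lesssim\delta_1$ for $j\le0$, and the recurrence extends this to $j\le j_1$. Fix $\delta_1$ so small that this implies $p_{n,m}\ge\delta/2$.

Call a column *regular* if it has no critical row and $\varepsilon_n\le\ell^{-2}$. All but $O(\ell^6)$ of the columns $0\le n<N$ are regular.

Let $\tau_n=\min\{m:u_{n,m}>u_*\}$, which is nondecreasing in $n$. In a regular column with $\tau_n\le D/2$, we have $u<u_*-\delta_1$ before row $\tau_n$, and $u>u_*+\delta_1$ in that row. Consequently $\tau_{n+1}=\tau_n$. Summing the column equation and using $g\ge0$ gives

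$$u_{n,m+1}-u_{n,m}\ge\delta_1\qquad\text{for }\ \tau_n-1\le m\le\min(\tau_n+c\varepsilon_n^{-2},D). \tag{18}$$

Suppose that $\tau$ increases by at least $j\le c\ell^4$ between consecutive regular columns. These are $O(\ell^6)$ apart, so (18) forces a horizontal energy $\gtrsim j^3/\ell^6$. By (17), every such jump is $O(\ell^{8/3})$.

The constraint gives $\tau_n\le0$ for regular $n\le N/2$, and $\tau_n\ge1$ for $n\ge N/2$. There are $O(\ell^6)$ jumps. So, by induction from the left, $|\tau_n|\lesssim\ell^9$ for all regular $n$.

*The step is amplified in the interior.* Put $k=N^{1/4}$, $m_0=\lfloor k^{1/20}\rfloor$ and $m_1=m_0^2$. By (17), there are regular columns $n'\in(N/2-k,N/2)$ and $n''\in(N/2,N/2+k)$ with $\varepsilon\lessapprox k^{-1/2}$. Denote their profiles by $a$ and $b$, and set
$$d=a-b\ge0,\qquad y_m=a_{m+1}-a_m.$$
Then $d_0\ge\delta_1$. By (18), $\delta_1\le y_m\le S$ for $\tau_{n'}-1\le m\le m_1$. We claim that

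$$d_{m_0}\gtrsim y_{m_0}\gtrsim\sqrt\ell. \tag{19}$$

Where $a_m\ge1$, the column equation gives
$$y_m^2-y_{m-1}^2\ge c\,y_m/a_m-CS\varepsilon_{n'}\ge c\ln(a_{m+1}/a_m)-CS\varepsilon_{n'}.$$
The equation also gives $a_{m+1}\le2a_m+C$, so the first value of $a$ that reaches $1$ is bounded. Summing from there to $m_0$, where $a_{m_0}\ge\delta_1m_0$, proves the second inequality in (19).

For the first, put $\xi_m=d_m/y_m$. Let $j$ be the first $m\ge0$ with $b_m\ge2$. Then $j\lessapprox1$ and $b_j\lesssim1$. We check that $\xi_j\gtrsim1$ in two cases.

- If $a_j\ge2b_j$, then $d_j\ge a_j/2\gtrsim y_j$.
- Otherwise $a_j\lesssim1$, so $y_j\lesssim1$ and, by (18), $j\lesssim1$. Subtracting the two column equations gives $d_{m-1}\le(2+\gamma/\alpha)d_m+o(1)$. Hence $d_j\gtrsim1$.

For $j\le m\le m_1$ we have $2\le b_m\le a_m\le a_{m+1}$, and $g$ is convex on $[2,\infty)$. Therefore
$$y_m[g(a_m)-g(b_m)]\le d_m[g(a_{m+1})-g(a_m)].$$
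It follows that the Wronskian
$$\mathcal W_m=d_{m+1}y_m-d_my_{m+1}=y_my_{m+1}(\xi_{m+1}-\xi_m)$$
is nonincreasing on this range, up to a total error $\lessapprox k^{-1/2}m_1^2\lesssim m_0^{-6}$.

Suppose that $\xi_{m_0}<\xi_j/2$. Then $\mathcal W_m\le-c\xi_j/m_0$ for some $m<m_0$. With a smaller $c$, the same bound holds for all $m_0\le m<m_1$. On that interval $\xi$ decreases by $\gtrsim\xi_jm_0/S^2$ and becomes negative, which is impossible. This proves (19).

*The step contributes at every scale.* Choose a regular column in $(3N/4,N)$ with $\varepsilon\lessapprox N^{-1/2}$. By (18) and the ordering of the rows,
$$u\ge2\qquad\text{for }\ 0\le n\le3N/4,\quad m_0\le m\le N^{2/3}.$$
There $f=0$ and $g$ is decreasing. Subtracting (5) at horizontal neighbors gives $\Delta q\le0$.

For each power of two $\lambda\in[2k,N^{1/2}]$, set
$$V_m=\sum_{|n-N/2|<\lambda}\cos\frac{\pi(n-N/2)}{2\lambda}\;q_{n,m}\ge0.$$
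Summation by parts, with $q\ge0$, gives $\alpha\Delta_2V\le(\pi/2\lambda)^2V$. Also $V_{m_0}\ge d_{m_0}/\sqrt2\gtrsim\sqrt\ell$.

Compare $V$ with the hyperbolic-sine solution that equals $V_{m_0}$ at $m_0$ and vanishes at $m_0+\lambda$. This gives $V_m\gtrsim\sqrt\ell$ for $\lambda/4\le m-m_0<\lambda/2$. By the Cauchy-Schwarz inequality, each of these rows has $\sum_nq^2\gtrsim\ell/\lambda$, so together they contribute $\gtrsim\ell$ to $J(D)$.

Different values of $\lambda$ use disjoint rows, and there are $\gtrsim\ell$ such values. Thus $J(D)\gtrsim\ell^2$, and the Proposition is proved. ∎

## IV. Mobility dynamics

### A. Pinning

Consider profiles of power $P$ with $E<E_0+c\ell^2$, where $c$ is smaller than the constant in the Proposition.

In a row that is not bright, $(|U|-u_*)_+$ is supported on fewer than $N$ sites. The one-dimensional Poincaré inequality and (4) show that all such rows together carry power $\lesssim N^2E$. This is a fraction $O(P^{-2/5})$ of $P$. In particular, bright rows exist.

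The index $m$ of the first bright row is locally constant in $\ell^2$ unless $\kappa_m=u_*$. In that case a translate of the profile satisfies (7), which the Proposition excludes. Reflection gives the same conclusion for the last bright row. Exchanging the axes replaces $(\gamma,\alpha)$ by $(\gamma/\alpha,1/\alpha)$ and divides $E$ by $\alpha$, so the conclusion also holds for columns.

All four indices are therefore constant along any continuous path below this energy. Applied to a solution of (1), this proves Theorem 2. A translation changes at least one index, which proves the lower bound in Theorem 1. ∎

For example, the kick $U=ue^{i(k_xn+k_ym)}$ applied to a ground state $u$ adds at most $P(k_x^2+\alpha k_y^2)$ to the energy. If this is below $c(\ln P)^2$, the edges never move, whatever the direction of the kick.

### B. A path across the barrier

Let $u$ be a ground state ordered in both directions. Lemma 1 now holds with $S=C\sqrt\ell$. Put $\bar u_{n,m}=u_{n-1,m}$, $v=\bar u-u$ and $\rho=u+2S$. For $s\in\mathbb R$, apply Lemma 2 with
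$$\vartheta=\frac\pi2\,\chi\big(S(m-s)/\rho\big).$$
As $s$ runs from $-\infty$ to $\infty$, the profile $w_s$ moves continuously in $\ell^2$ from $u$ to $\bar u$.

The variation of $\vartheta$ is $\lesssim S/\rho$ per bond. It occurs only where $\rho\gtrsim S(1+|m-s|)$, and hence only in rows with $|m-s|\lesssim R$. Since each row is unimodal, the sum of $|v|/\rho^2$ over its sites with $\rho\ge\rho_0$ is $\lesssim1/\rho_0$. Using $|v|\le S$, the bond term in (6) is
$$\lesssim S^3\sum_{|m-s|\lesssim R}\frac1{S(1+|m-s|)}\lesssim S^2\ell\lesssim\ell^2.$$
The on-site term obeys the same bound where $u\ge2S$. Where $u<2S$, it involves at most four rows, each contributing $\lesssim S^2$. Therefore
$$E(w_s)+E(\bar w_s)\le2E_0+C\ell^2.$$

It remains to correct the power. Writing $\theta=\sin^2\vartheta$,
$$\|w_s\|^2-P=\sum\theta(\bar u^2-u^2)-\sum\theta(1-\theta)v^2.$$
In a fixed row, $\theta$ is a function of $u$ whose derivative is $O(1/\rho)$. The first sum thus differs by $O(\sum v^2)$ from the telescoping sum of $\int_u^{\bar u}\theta(t)\,2t\,dt$, which vanishes. So $\|w_s\|^2=P+O(E_0)$, and the same holds for $\bar w_s$.

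By (4), $E(\bar w_s)\ge E_0-CE_0^2/P\ge E_0-C\ell$. Hence $E(w_s)\le E_0+C\ell^2$. Rescaling $w_s$ to power $P$ costs at most $O(E_0^2/P)=O(\ell)$ more.

The same construction works in the vertical direction. Reversing and concatenating these paths reaches every lattice translate of $u$. This proves the upper bound in Theorem 1. ∎

## V. Conclusions

We have shown that the PN barrier of the two-dimensional s-DNLS lattice grows as $(\ln P)^2$, for every nonlinearity constant, anisotropy and lattice direction. One logarithm is the squared slope of the soliton inside its edge. The other counts the length scales over which a step distorts the profile.

The lower bound applies to all paths, so it does not depend on the constraint used to construct a PN surface. On any continuous surface of the kind computed in [8], every route to a neighboring cell must rise at least $c(\ln P)^2$ above the ground state. The symmetric modes may continue to exchange their energy ordering, but at high power such exchanges cannot restore a small barrier.

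Our constants are not explicit, and the proof requires a very large $P_0$. The results therefore do not conflict with the mobility observed in [7,8] at moderate powers. The barrier per unit power also still tends to zero. Locating the onset of the growth, and deciding whether $B_e(P)/(\ln P)^2$ has a limit, remain open.
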